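\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,stmaryrd}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subsec}[theorem]{}
\newcommand{\subs}[1]{\par\medskip\noindent\refstepcounter{theorem}\textbf{\thetheorem. #1}}
\numberwithin{equation}{section}

\def\bA{\mathbb A}\def\bC{\mathbb C}\def\bF{\mathbb F}\def\bG{\mathbb G}
\def\bP{\mathbb P}\def\bQ{\mathbb Q}\def\bW{\mathbb W}\def\bZ{\mathbb Z}
\def\cI{\mathcal I}\def\cL{\mathcal L}\def\cO{\mathcal O}\def\cV{\mathcal V}
\def\sC{\mathscr C}\def\sL{\mathscr L}\def\sX{\mathscr X}
\def\fa{\mathfrak a}\def\fm{\mathfrak m}\def\fp{\mathfrak p}\def\fq{\mathfrak q}
\def\Ainf{\mathbf A}\def\al{\alpha}
\def\bir{\mathrm{bir}}\def\dlt{\mathrm{dlt}}\def\Bir{\mathrm{Bir}}\def\Jac{\mathrm{Jac}}
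\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\mult}{mult}

\title{Birational zeta functions over discrete valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biesbrouck, Budur, Nicaise and Veys computed the birational zeta function of a reduced divisor on a smooth quasi-projective complex variety from a dlt modification. We extend their theorem to closed subschemes of arbitrarily singular varieties over a complete discrete valuation ring with perfect residue field. This covers varieties over perfect fields, and Igusa's $p$-adic setting at every prime. In mixed characteristic we also prove rationality, and restrict the poles, without assuming that resolutions or minimal models exist.
\end{abstract}

\maketitle

\section{Introduction}

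\subs{Motivation.} Let $f\in\bC[x_1,\ldots,x_n]$ be reduced and non-constant. The arcs on which $f$ has order $m$ form its $m$-th contact locus. By \cite[Theorem 1.13]{B+}, divisors on minimal models of $f$ produce irreducible components of these loci. Biesbrouck, Budur, Nicaise and Veys collected the birational classes of these components in a series, the {\it birational zeta function}, and proved in \cite[Theorem 1.4]{BBNV} that
\begin{equation}\label{eqOld}
Z^{\bir}_f(T)=\sum_{\emptyset\neq I\subset S}\{E_I\}\prod_{i\in I}\frac{\cL}{\cL^{\nu_i}T^{-N_i}-1}.
\end{equation}
Here the $E_i$, $i\in S$, are the boundary divisors of a dlt modification, $(\nu_i,N_i)$ are their numerical data, $E_I=\cap_{i\in I}E_i$, and $\cL$ is the class of the affine line. Their theorem applies to reduced divisors on smooth quasi-projective complex varieties. A companion series for top-dimensional components has since been studied in \cite{BLSZ}, again on smooth complex varieties.

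The prototype of such series is Igusa's zeta function of a polynomial $f$ over $\bZ_p$, see \cite{Ig}. It records the volumes of the sets $\{x\in\bZ_p^n\mid \ord f(x)=m\}$, which are the sets of $\bF_p$-points of contact loci in a Greenberg scheme. There are two obstacles to proving (\ref{eqOld}) in this setting. The result of \cite{B+} is an embedded version of a theorem of de Fernex and Docampo \cite{dFD}, whose method, as they point out, is obstructed by wild ramification. Moreover, the proof of (\ref{eqOld}) uses resolution of singularities, weak factorization and the minimal model program.

We prove a version of (\ref{eqOld}) over every complete discrete valuation ring with perfect residue field. Smoothness, reducedness and quasi-projectivity are dropped at the same time.

\subs{Arcs.} Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $F$ and perfect residue field $k$. In equal characteristic we fix an identification $R=k\llbracket\pi\rrbracket$ and set $R_A=A\llbracket\pi\rrbracket$ for a $k$-algebra $A$. In mixed characteristic {\it we replace all $k$-algebras and $k$-schemes by their perfections} when dealing with arcs and birational classes, and set $R_A=\bW(A)\otimes_{\bW(k)}R$, where $\bW$ denotes Witt vectors.

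An {\it $R$-variety} is an integral, separated, flat $R$-scheme of finite type whose generic fiber is generically smooth. Let $X$ be an $R$-variety with function field $K$, let $n=\dim X_F$, and let $D\neq X$ be a closed subscheme. The Greenberg scheme $\sL_l(X)$ represents $A\mapsto X(R_A/\pi^{l+1})$, see \cite{CNS}. The points of $\sL_\infty(X)=\varprojlim\sL_l(X)$ are called {\it arcs}. For $m\ge0$, the {\it contact locus} is
$$\sX_m=\{\gamma\in\sL_\infty(X)\mid\ord_\gamma(D)=m\}.$$
If $X=X_0\otimes_kk\llbracket\pi\rrbracket$, then $\sL_\infty(X)$ is the usual arc space of the $k$-variety $X_0$.

\subs{Birational classes.} Let $\bZ[\Bir_k]$ be the free abelian group on the birational classes $\{W\}$ of integral $k$-varieties, as in \cite{KT}. In mixed characteristic, $\{W\}$ is thus the $k$-isomorphism class of the perfect closure of $k(W)$. The class of a reducible scheme is the sum of the classes of its components, and $\cL$ acts by $\{W\}\cL=\{W\times\bA^1\}$.

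Let $\sC\subset\sL_\infty(X)$ be irreducible, and let $\sC_l$ be the closure of its image in $\sL_l(X)$. We set $\{\sC\}=\{\sC_l\}\cL^{-ln}\in\bZ[\Bir_k][\cL^{-1}]$, provided that this is independent of $l\gg0$.

\subs{Main results.} A {\it divisor $E$ over $X$} is a discrete valuation ring $\cO_E$ with fraction field $K$, essentially of finite type over $R$, which has a center on $X$. We call $E$ {\it horizontal} if $\ord_E(\pi)=0$, and {\it unramified} if $\ord_E(\pi)=1$. For a birational morphism $\mu:U\to X$, let $\Jac_\mu$ be the zeroth Fitting ideal of $\Omega_{U/X}$. If $\cO_E$ is a local ring of $U$, set $\nu_E=1+\ord_E(\Jac_\mu)$. This is the Mather log discrepancy, cf.\ \cite{dFEI}.

An unramified divisor $E$ is the special fiber of a smooth $R$-variety $U$ mapping birationally to $X$. We denote by $\gamma_E\in\sL_\infty(X)$ the image of the generic point of $\sL_\infty(U)$. It determines $E$, since $\ord_{\gamma_E}=\ord_E$.

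We define dlt divisors without reference to minimal models, following the idea of the essential skeleton \cite{KS,MN,NX}. An {\it $r$-form}, for $r\geq1$, is a non-zero $\omega\in(\Omega^n_{K/F})^{\otimes r}$. Its {\it weight} at $E$ is
$$\wt_E(\omega)=\tfrac1r\ord_E(\omega)+1-\ord_E(\pi),$$
where the order is measured in the relative canonical module of $\cO_E$ over $R$. We call $\omega$ {\it admissible} on an open set $V\subset X$ if its weight is $\ge0$ at all divisors over $V$, and $\ge1$ at those whose center is not contained in $D\cup X_k$. Let $\delta(E)$ be the infimum of $\wt_E(\omega)$ over all $r$ and all $r$-forms that are admissible near the generic point of the center of $E$. We call $E$ a {\it dlt divisor} if $\delta(E)=0$. When a dlt modification exists, these are its log canonical places, by Proposition \ref{propDelta}.

\begin{theorem}\label{thmComp}
Let $X$ be an $R$-variety and $D\ne X$ a closed subscheme. Let $E$ be an unramified divisor over $X$ with $\delta(E)<1$, for instance an unramified dlt divisor, and let $m=\ord_E(D)$. Then $\gamma_E$ is the generic point of an irreducible component $\sC_E$ of $\sX_m$, and $\{\sC_E\}=\{E\}\cL^{1-\nu_E}$.
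\end{theorem}

The $\sC_E$ with $E$ dlt are the {\it dlt components}. If each $\sX_m$ has finitely many of them, we write $\{\sX_m^{\dlt}\}$ for the sum of their classes and set
$$Z^{\bir}_{X,D}(T)=\sum_{m\ge0}\{\sX_m^{\dlt}\}T^m\quad\in\bZ[\Bir_k][\cL^{-1}]\llbracket T\rrbracket.$$

Let $\mu:(Y,\Delta)\to(X,D)$ be a dlt modification with snc locus $Y^\circ$, see \ref{subNot}. Write $\Delta=\sum_{i\in S}E_i$, $N_i=\ord_{E_i}(D)$ and $\nu_i=\nu_{E_i}$. Let $S_h$ and $S_1$ index the horizontal and the unramified components, respectively. A {\it stratum of type $(j,I)$}, for $j\in S_1$ and $I\subset S_h$, is an irreducible component $W$ of $E_{I\cup\{j\}}\cap Y^\circ$. For $\al\in\bZ_{>0}^I$, let $v_{W,\al}$ be the monomial valuation at $W$ with weight $1$ on $E_j$ and weight $\al_i$ on $E_i$, and let $|\al|=\sum\al_i$. We call $\mu$ {\it monomial} if, at the generic point of every such stratum, each of $\cI_D\cO_Y$ and $\Jac_\mu$ is generated by one monomial in the equations of the $E_i$.

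\begin{theorem}\label{thmMain}
Let $X$ be an $R$-variety, $D\neq X$ a closed subscheme, and $\mu:(Y,\Delta)\to(X,D)$ a dlt modification. Then $Z^{\bir}_{X,D}(T)$ is defined, it is rational, and
\begin{equation}\label{eqGen}
Z^{\bir}_{X,D}(T)=\sum_{(j,I)}\ \sum_{W\text{ of type }(j,I)}\{W\}\cL^{|I|}\sum_{\al\in\bZ^I_{>0}}\cL^{-|\al|-v_{W,\al}(\Jac_\mu)}\,T^{v_{W,\al}(D)}.
\end{equation}
If $\mu$ is monomial, which is automatic when $X$ is smooth over $R$ and $D$ is a divisor, then
\begin{equation}\label{eqMon}
Z^{\bir}_{X,D}(T)=\sum_{j\in S_1}\cL^{1-\nu_j}T^{N_j}\sum_{I\subset S_h}\{E_{I\cup\{j\}}\cap Y^\circ\}\prod_{i\in I}\frac{\cL}{\cL^{\nu_i}T^{-N_i}-1}.
\end{equation}
\end{theorem}

Taking $R=k\llbracket\pi\rrbracket$, we obtain the theorem for the usual contact loci of any closed subscheme of any variety over a perfect field, see \ref{subField}. In the setting of \cite{BBNV}, formula (\ref{eqMon}) is (\ref{eqOld}) with the constant term added. For singular $X$ the form (\ref{eqGen}) is needed, see \ref{exSing}.

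If $F$ has characteristic zero, so in particular in mixed characteristic, no dlt modification is needed for rationality. By Hironaka's theorem applied to the Nash blow-up, there is then a proper birational morphism $\mu:Y\to X_F$, with $Y$ smooth over $F$, and an snc divisor $\sum_{i\in S}E_i$ on $Y$ such that
\begin{equation}\label{eqRes}
\cI_D\cO_Y=\cO_Y(-\textstyle\sum N_iE_i),\qquad \Jac_\mu=\cO_Y(-\sum(\nu_i-1)E_i).
\end{equation}

\begin{theorem}\label{thmRat}
Assume that $F$ has characteristic zero. Let $X$ be an $R$-variety, $D\ne X$ a closed subscheme, and $\mu$ as in (\ref{eqRes}). Then $Z^{\bir}_{X,D}(T)$ is defined, and it is a finite sum of terms
$$\{W\}\cL^bT^c\prod_{i\in J}\frac{\cL}{\cL^{\nu_i}T^{-N_i}-1},$$
where $W$ is a $k$-variety, $b\in\bZ$, $c\in\bZ_{\ge0}$, $E_J\neq\emptyset$, and every $E_i$ with $i\in J$ is a dlt divisor.
\end{theorem}

This is a birational analog of Igusa's rationality theorem. For a polynomial over $\bZ_p$ it confines the poles to the candidates from a dlt modification over $\bQ_p$, also when the reduction is bad, see Corollary \ref{corPoles}.

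In equal characteristic $p$, Theorem \ref{thmComp} is unconditional. There we prove that $Z^{\bir}_{X,D}(T)$ is defined and rational only when a dlt modification exists.

\subs{Method.} The main work is in Theorem \ref{thmComp}. A generization of $\gamma_E$ is viewed as a disc in $X$, which may return to the singular locus away from its origin. Such returns are central in the work of Fern\'andez de Bobadilla and Pe Pereira \cite{FP}. We count the conditions that the returns impose on the disc. In mixed characteristic the points of the disc are the untilts of a perfectoid field, following Fargues and Fontaine \cite{FF}, and jets at these points are counted in the spirit of Colmez \cite{Co}.

The count combines the change of variables of \cite{DL,ELM} with Weierstrass preparation, whose use for arcs goes back to Drinfeld \cite{Dr}. For loop spaces of smooth affine complex log Calabi--Yau varieties, Budur \cite{Bu} has determined irreducible components by a different dimension count, also normalized by a volume form.

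\subs{Outline.} Section \ref{secProof} contains the proofs of Theorems \ref{thmComp} and \ref{thmMain}. Theorem \ref{thmRat} is proved in Section \ref{secPoles}, and Section \ref{secEx} gives examples.

\section{Proof of the main result}\label{secProof}

\subs{Notation and terminology.}\label{subNot} Every element of $R_A$ is uniquely of the form $\sum_{i\ge0}[a_i]\pi^i$, where $[a]$ is the Teichm\"uller lift in mixed characteristic and $[a]=a$ otherwise. We call the $a_i$ its {\it digits}. For a field $L$ and a tuple $z$ in $R_L$, let $k_l(z)\subset L$ be the field generated over $k$ by the digits of index $<l$. It is the smallest field over which $z$ is defined modulo $\pi^l$.

For $x\in K^n$ we write $dx=dx_1\wedge\ldots\wedge dx_n$. {\it Coordinates} on a smooth $R$-variety are functions $y_1,\ldots,y_n$ defining an \'etale map to $\bA^n_R$. A local ring is {\it smooth} if it is a local ring of a smooth $R$-scheme. A birational local extension of smooth local rings whose Jacobian is a unit is \'etale, hence an equality.

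For canonical divisors and discrepancies over $R$ we follow \cite{Ko}. Let $\mu:Y\to X$ be proper and birational with $Y$ normal. Let $\Delta$ be the sum of the prime divisors contained in $\mu^{-1}(D\cup X_k)$, and let $Y^\circ$ be the largest open set on which $Y$ is regular and $\Delta$ is snc. We call $\mu$ a {\it dlt modification} if
\begin{itemize}
\item $K_{Y/R}+\Delta$ is $\bQ$-Cartier and $\mu$-nef,
\item $a(E,Y,\Delta)>-1$ for all $E$ with center in $Y\setminus Y^\circ$,
\item $a(E,Y,\Delta)\ge0$ for all $E$ whose center is not contained in $\mu^{-1}(D\cup X_k)$.
\end{itemize}
A minimal model obtained by running the minimal model program on a log resolution has these properties. Over a perfect field we use the same definition with $X_k$ omitted. The dlt modifications of \cite{BBNV} satisfy it, since they are isomorphisms over $X\setminus D$.

We will use Taylor expansion in the following form. Let $A$ be \'etale over $R[y_1,\ldots,y_n]$. Let $B'\subset B$ be $R$-algebras which are complete discrete valuation rings with a common uniformizer $\xi$. Let $\gamma:A\to B$ be an $R$-homomorphism whose reduction modulo $\xi$ has values in $B'/\xi$, and suppose $\gamma(y)=y^0+\xi^j\eta$ with $j\ge1$, $y^0\in(B')^n$, $\eta\in B^n$. By Hensel's lemma there is $\gamma^0:A\to B'$ with $\gamma^0(y)=y^0$ and $\gamma^0\equiv\gamma$ modulo $\xi^j$. For a tuple $x$ in $A$ we have
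\begin{equation}\label{eqTaylor}
\gamma(x)=\gamma^0(x)+\xi^jM\eta+\xi^{2j}\Psi(\eta),\qquad M=\gamma^0(\partial x/\partial y),
\end{equation}
where $\Psi$ is a tuple of power series over $B'$ with coefficients tending to zero. Suppose the ideal of $n\times n$ minors of $\gamma(\partial x/\partial y)$ has order $e<j$. Then the same holds for $M$, so that
\begin{equation}\label{eqSmith}
M=P\cdot\mathrm{diag}(\xi^{e_1},\ldots,\xi^{e_n})\cdot Q,\qquad e_1+\ldots+e_n=e,
\end{equation}
with $P$ and $Q$ invertible over $B'$. The middle matrix may be rectangular.

\subs{Generic arcs.} The next lemma is a variant, at the generic point, of the key lemma of motivic integration \cite{DL,CNS}.

\begin{lemma}\label{lemGen}
Assume that $X$ is affine, and let $E$ be an unramified divisor over $X$. For $l\gg0$:
\begin{enumerate}
\item the residue field of the image of $\gamma_E$ in $\sL_{l-1}(X)$ is purely transcendental over $k(E)$, of degree $n(l-1)+1-\nu_E$;
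\item for a given $x\in\cO(X)^n$ with $dx\neq0$, we have $\trdeg_k k_l(\gamma_E(x))=nl-\ord_E(dx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=\Spec A\to X$ be birational, with $U$ smooth, with special fiber $E$ and coordinates $y$. Let $\gamma:A\to R_L$ be its generic arc. The field of definition $L_j$ of $\gamma$ modulo $\pi^j$ is generated over $k(E)$ by the digits of $\gamma(y)$ of index $1,\ldots,j-1$, and these are algebraically independent over $k(E)$. So $\trdeg_kL_j=nj$.

Truncating the digits of $\gamma(y)$, we can apply (\ref{eqTaylor}) with $B'=R_{L_j}$. The tuple $\eta$ is then {\it generic}, meaning that its digits are algebraically independent over $L_j$. An automorphism of formal affine $n$-space over $R_{L_j}$ preserves each field $L_jk_h(\eta)$, so it preserves genericity.

(1) Let $z$ be a tuple of generators of $\cO(X)$. The field in question is $k_l(\gamma(z))$. Write generators of $A$ as fractions of elements of $\cO(X)$. Fix $h\ge e=\nu_E-1$ bounding the orders of the denominators along $E$. Let $l>2h$ and $j=l-h$. Dividing numerators by denominators shows that $L_j\subset k_l(\gamma(z))$. Since $2j\ge l$, equations (\ref{eqTaylor}) and (\ref{eqSmith}) show that $k_l(\gamma(z))$ is generated over $L_j$ by the first $h-e_i$ digits of $(Q\eta)_i$, for $1\le i\le n$. It is therefore purely transcendental over $k(E)$ of degree $n(j-1)+nh-e$.

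(2) Let $e=\ord_E(dx)$ and $j=e+1$. Then $\pi^jM^{-1}$ is divisible by $\pi$, so $\eta'=\eta+\pi^jM^{-1}\Psi(\eta)$ is generic. We have $\gamma(x)=\gamma^0(x)+\pi^jM\eta'$. By (\ref{eqSmith}), for $l\ge j+e$ the field $L_jk_l(\gamma(x))$ has transcendence degree $nj+n(l-j)-e=nl-e$ over $k$.

It remains to see that $L_j$ is algebraic over $k_l(\gamma(x))$ for $l\gg0$. Let $\Lambda$ be the algebraic closure of $\cup_lk_l(\gamma(x))$ in $\bar L$. The complete field $R_\Lambda[1/\pi]$ is algebraically closed in $R_{\bar L}[1/\pi]$, because a finite subextension has ramification index and residue degree one. Since $K$ is algebraic over $F(x)$, we get $\gamma(A)\subset R_\Lambda$. So $L_j\subset\Lambda$, and the claim follows because $L_j$ has finite transcendence degree.
\end{proof}

\subs{Discs.}\label{subDisc} Let $C$ be an algebraically closed field containing $k$, complete for a rank one valuation that is trivial on $k$. Let $\cO_C$, $\fm_C$, $\kappa_C$ be its valuation ring, maximal ideal and residue field. By a {\it closed subfield} we mean a complete, algebraically closed one, which in the case of $C$ contains $k$. Set $\Ainf_C=R_{\cO_C}$. The {\it degree} of $h\in\Ainf_C$ is the $\pi$-adic order of its image in $R_{\kappa_C}$. It is additive on products, and elements of degree zero are units.

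\begin{prop}[\cite{FF,Sc}]\label{propFF} The following hold.
\begin{enumerate}
\item An element of $\Ainf_C$ of finite degree $d$ is a unit times a product of $d$ elements $\pi-[\tau]$ with $\tau\in\fm_C$.
\item Let $\xi=\pi-[\tau]$ with $\tau\in\fm_C$. Then $\Ainf_C/\xi$ is the valuation ring of a complete algebraically closed field $C^\sharp$, with the same value group and residue field as $C$.
\item Let $C_0\subset C$ be a non-trivially valued closed subfield containing $\tau$. Then $C'\mapsto C'^\sharp$ is an isomorphism of ordered sets, from the closed subfields between $C_0$ and $C$ to those between $C_0^\sharp$ and $C^\sharp$.
\end{enumerate}
\end{prop}

\begin{proof}
In equal characteristic, (1) is Weierstrass preparation. In equal characteristic, or if $\tau=0$, we have $C^\sharp=C$, and (2) and (3) are clear.

In mixed characteristic we use the following results of \cite[\S2.2 and Th\'eor\`eme 2.4.1]{FF}. Call $h\in\bW(\cO_C)$ {\it primitive of degree $d$} if $p\nmid h$ and its image in $\bW(\kappa_C)$ has order $d$. For $d>0$, such an element is a product of primitive elements of degree one. The quotient by a primitive element of degree one is the valuation ring of a complete algebraically closed field with tilt $C$, and every element of this quotient is the image of a Teichm\"uller lift.

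Let $\Phi$ be the Eisenstein polynomial of $\pi$ over $\bW(k)$. Then $\Ainf_C/\xi=\bW(\cO_C)/\Phi([\tau])$, and $\Phi([\tau])$ is primitive of degree one if $\tau\neq0$. This gives (2). Part (3) follows from the tilting equivalence between perfectoid fields over $C_0$ and over $C_0^\sharp$, which preserves algebraic closedness \cite[Theorems 3.7 and 5.2, Remark 5.19, Lemma 5.21]{Sc}.

For (1) it suffices to find one factor of an element $h$ of degree $d>0$. We may assume $\pi\nmid h$. The norm of $h$ to $\bW(\cO_C)$ is then primitive of degree $d$, so it vanishes in one of the above quotients $O$. Since $\Phi$ splits over $O$, the map $\bW(\cO_C)\to O$ extends to a map $\Ainf_C\to O$ that kills $h$. The image of $\pi$ is that of some $[\tau]$ with $\tau\in\fm_C$. The surjection $\Ainf_C/(\pi-[\tau])\to O$ of rank one valuation rings is an isomorphism. Hence $\pi-[\tau]$ divides $h$.
\end{proof}

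Fix $\xi=\pi-[\tau]$ and $C_0$ as in (3). For a closed subfield $C'\supset C_0$, let $B_{C'}$ be the $\xi$-adic completion of the localization of $\Ainf_{C'}$ at $(\xi)$. It is a complete discrete valuation ring with uniformizer $\xi$ and residue field $C'^\sharp$, contained in $B=B_C$. If $\tau\neq0$, then $\pi$ is a unit in $B$ and $F\subset C_0^\sharp$. If one element of degree one divides another, they are associate. So (1) gives, for $h$ of finite degree,
\begin{equation}\label{eqDeg}
\deg h=\sum_{(\xi)}\ord_\xi(h).
\end{equation}

\begin{lemma}\label{lemGlue}
Let $\xi_i=\pi-[\tau_i]$, for $0\le i\le s$, be pairwise non-associate, with $\tau_i\in\fm_{C_0}$. Let $B_{i,C'}\subset B_i$ be the corresponding rings. Suppose $h\in\Ainf_C$ lies in $B_{i,C'}+\xi_i^{l_i}B_i$ for every $i$. Then the first $\sum l_i$ digits of the image of $h$ in $R_{\kappa_C}$ lie in $\kappa_{C'}$.
\end{lemma}

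\begin{proof}
We show that $h\in\Ainf_{C'}+(\prod\xi_i^{l_i})\Ainf_C$, by induction on $\sum l_i$. Pick $i$ with $l_i>0$. The class of $h$ modulo $\xi_i$ lies in $C'^\sharp\cap\cO_{C^\sharp}=\Ainf_{C'}/\xi_i$. So $h=h'+\xi_ih''$ with $h'\in\Ainf_{C'}$ and $h''\in\Ainf_C$. Now $\xi_i$ is a uniformizer of $B_{i,C'}$, and a unit in $B_{j,C'}$ for $j\ne i$. Hence $h''$ satisfies the hypothesis with $l_i$ lowered by one. This completes the induction. The lemma follows since every $\xi_i$ maps to $\pi$ in $R_{\kappa_C}$.
\end{proof}

\subs{Counting parameters.}\label{subCount} For a closed subfield $C'$ of $C$, set
$$\dim C'=\dim_\bQ|C'^\times|+\trdeg_k\kappa_{C'}.$$
Fix $\xi$ and $C_0$ as above. To {\it adjoin} $b\in C^\sharp$ to $C'\supset C_0$ means to pass to the smallest closed subfield $C''\supset C'$ with $b\in C''^\sharp$. By Proposition \ref{propFF} this field exists, and $C''^\sharp$ is the completed algebraic closure of $C'^\sharp(b)$. Abhyankar's inequality gives
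\begin{equation}\label{eqAbh}
\dim C''\le\dim C'+1.
\end{equation}

For $z\in B^n$, let $\rho_l(z)$ be the least number of elements that one must adjoin to $C_0$ to reach a field $C'$ with $z\in B_{C'}^n+\xi^lB^n$. An element of $B_{C'}+\xi^lB$ lies in $B_{C''}+\xi^{l+1}B$ after one adjunction. So $\rho_{l+1}(z)\le\rho_l(z)+n$, and
$$c(z)=\lim_{l\to\infty}\,(nl-\rho_l(z))\quad\in\bZ_{\ge0}\cup\{\infty\}$$
is the limit of a non-decreasing sequence.

\begin{lemma}\label{lemJac}
Let $A$ be \'etale over $R[y_1,\ldots,y_n]$, let $x\in A^n$, and let $\gamma:A\to B$ be an $R$-homomorphism with $e=\ord_\xi\gamma(dx/dy)<\infty$. Then $c(\gamma(x))\ge c(\gamma(y))+e$.
\end{lemma}

\begin{proof}
Let $j>e$. Adjoin $\rho_j(\gamma(y))$ elements to obtain $C'$ with $\gamma(y)\in B_{C'}^n+\xi^jB^n$. As $C'^\sharp$ is algebraically closed, the reduction of $\gamma$ has values in it. So (\ref{eqTaylor}) and (\ref{eqSmith}) apply with $B'=B_{C'}$. They express $\gamma(x)$ modulo $\xi^{2j}$ in terms of the $(Q\eta)_i$ modulo $\xi^{j-e_i}$, with coefficients in $B_{C'}$. Hence $\rho_{2j}(\gamma(x))\le\rho_j(\gamma(y))+nj-e$. Now let $j\to\infty$.
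\end{proof}

\begin{lemma}\label{lemSmooth}
A regular local $R$-subalgebra $O\subset B$, essentially of finite type and dominated by $B$, is smooth.
\end{lemma}

\begin{proof}
If $\tau=0$, then $\pi\in\fm_O\setminus\fm_O^2$. So $O/\pi$ is regular, hence smooth over the perfect field $k$. If $\tau\ne0$, then $F\subset O$, and only the case $\operatorname{char}F=p>0$ needs proof. There $F^{1/p}=F(\pi^{1/p})$, so we must show that $O[u]/(u^p-\pi)$ is regular. This can fail only if $\pi-h^p\in\fm_O^2$ for some $h\in O$. But in $B=C\llbracket\xi\rrbracket$ the derivative of $\pi-h^p$ with respect to $\xi$ is $1$.
\end{proof}

Call an $r$-form {\it regular} on an open set $V\subset X$ if it has order $\ge0$ along every divisor over $V$ that is either unramified, or horizontal with center not contained in $D$. Admissible forms are regular.

\begin{lemma}\label{lemReturn}
Assume that $X$ is affine, that $\omega$ is a regular $r$-form on $X$, and that $x\in\cO(X)^n$ satisfies $dx\ne0$. Let $\gamma:\cO(X)\to B$ be an injective $R$-homomorphism such that $w=\ord_\xi\circ\gamma$ is a non-trivial valuation of $K$. If $\tau\ne0$, assume that $w(D)=0$. Then
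$$c(\gamma(x))+\tfrac1r\,w(\omega/dx^{\otimes r})\ \ge\ \begin{cases}0&\text{if }\tau=0,\\1&\text{if }\tau\neq0.\end{cases}$$
\end{lemma}

\begin{proof}
We may assume that $c(\gamma(x))<\infty$. Let $O_0$ be the local ring of $R[x]$ at the center of $w$, and let $O_0\subset O_1\subset\ldots$ be its successive quadratic transforms along $w$. They are regular, hence smooth by Lemma \ref{lemSmooth}. If $\dim O_j\ge2$, then $O_j\neq O_{j+1}$, so the Jacobian of this extension has value $\ge1$. By the chain rule and Lemma \ref{lemJac}, this happens at most $c(\gamma(x))$ times. So some $O_j$ is the valuation ring of $w$ on $F(x)$. As $K/F(x)$ is finite separable, the valuation ring of $w$ on $K$ is $\cO_G$ for a divisor $G$ over $X$.

By Lemma \ref{lemSmooth}, $\cO_G$ is smooth. Choose coordinates $y$ for it. If $\tau=0$, then $G$ is unramified. Otherwise $G$ is horizontal with center not contained in $D$. In both cases $w(\omega/dy^{\otimes r})\ge0$. By Lemma \ref{lemJac},
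$$c(\gamma(x))+\tfrac1r\,w(\omega/dx^{\otimes r})\ge c(\gamma(y))+\tfrac1r\,w(\omega/dy^{\otimes r})\ge c(\gamma(y))\ge0.$$
If $\tau\neq0$, the residue field of $G$ has transcendence degree $n-1$ over $F\subset C_0^\sharp$. Then $\rho_1(\gamma(y))\le n-1$, so $c(\gamma(y))\ge1$.
\end{proof}

\subs{Contact loci and proof of Theorem \ref{thmComp}.} The formula for $\{\sC_E\}$ follows from Lemma \ref{lemGen}(1). The rest of Theorem \ref{thmComp} is a special case of the next statement.

\begin{theorem}\label{thmComp2}
Let $E$ be an unramified divisor over an open set $V\subset X$, and let $m=\ord_E(D)$. Suppose that there is a regular $r$-form $\omega$ on $V$ with $\ord_E(\omega)<r$. Then $\gamma_E$ is the generic point of an irreducible component of $\sX_m$.
\end{theorem}

\begin{proof}
We may assume that $X=V=\Spec A$. Suppose that $\gamma_E$ has a generization $\gamma'\neq\gamma_E$ in $\sX_m$. Then $\ord_{\gamma'}\le\ord_E$ on $A$. If equality held, $\gamma'$ would extend to $\cO_E$, and so it would lie in the closure of $\gamma_E$. Hence $\ord_{\gamma'}(g_0)<\ord_E(g_0)$ for some $g_0\in A$. Choose $x\in A^n$ with $dx\ne0$, and write $\omega=(g_1/g_2)\,dx^{\otimes r}$ with $g_1,g_2\in A$. Set $g=g_0g_1g_2$ and $d=\ord_E(g)$.

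\smallskip\noindent{\it Step 1: a disc.} Choose a valuation ring $\cV$ with algebraically closed fraction field and a map $\Spec\cV\to\sL_\infty(X)$ sending the generic point to $\gamma'$ and the closed point to $\gamma_E$. It is given by a homomorphism $A\to R_\cV$. The digit of index $d$ of the image of $g$ is a unit. The earlier digits are non-units, not all zero. Let $\varpi$ generate the ideal they span, and set $\fp=\cap_j\varpi^j\cV$ and $\fq=\sqrt{\varpi\cV}$. Then $(\cV/\fp)_\fq$ is a valuation ring of rank one. Let $C$ be the completion of its fraction field. We obtain
$$\phi:A\to\Ainf_C.$$

The reduction $\bar\gamma:A\to R_{\kappa_C}$ of $\phi$ is the arc defined by $\fq$, so it is a generization of $\gamma_E$. Thus $\deg\phi(h)\le\ord_E(h)$ for all $h\in A$. Equality holds for $h=g$, hence also for $g_1$ and $g_2$. Since $\varpi\ne0$ in $C$, the element $\phi(g)$ is not divisible by $\pi^d$. By Proposition \ref{propFF},
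$$\phi(g)=\text{unit}\cdot\xi_0^{d_0}\xi_1^{d_1}\cdots\xi_s^{d_s},\qquad \xi_0=\pi,\quad \xi_i=\pi-[\tau_i],$$
where the $\xi_i$ are pairwise non-associate, $s\ge1$, and $d_1,\ldots,d_s>0$. Let $C_0$ be the smallest closed subfield containing $\tau_1,\ldots,\tau_s$. It is non-trivially valued, and $\dim C_0\le s$.

\smallskip\noindent{\it Step 2: the returns.} Let $\gamma_i:A\to B_i$ be induced by $\phi$, with $B_i$ as in Lemma \ref{lemGlue}. By (\ref{eqDeg}) it is injective. The valuations $w_i=\ord_{\xi_i}\circ\gamma_i$ are non-trivial, and
$$\sum_{i=0}^sw_i(g_1/g_2)=\deg\phi(g_1)-\deg\phi(g_2)=\ord_E(g_1/g_2).$$
Choose $f$ in the ideal of $D$ with $\ord_E(f)=m$. Since $\gamma'\in\sX_m$, the image of $f$ in $R_\cV$ is $\pi^m$ times a unit. Hence $w_i(D)=0$ for $i\ge1$. We apply Lemma \ref{lemReturn} to every $\gamma_i$ and add. For $l\gg0$ this gives
$$\sum_{i=0}^s\rho_l(\gamma_i(x))\le n(s+1)l-s+\tfrac1r\ord_E(g_1/g_2).$$

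\smallskip\noindent{\it Step 3: the count.} Adjoin to $C_0$ the elements counted by $\rho_l(\gamma_i(x))$, successively for $i=0,\ldots,s$. By (\ref{eqAbh}), the resulting field $C'$ satisfies
$$\dim C'\le n(s+1)l+\tfrac1r\ord_E(g_1/g_2).$$
By Lemma \ref{lemGlue}, $\kappa_{C'}$ contains $k_{(s+1)l}(\bar\gamma(x))$. Since $\bar\gamma$ is a generization of $\gamma_E$, the transcendence degree of this field is at least that of $k_{(s+1)l}(\gamma_E(x))$. As $C'$ is non-trivially valued, Lemma \ref{lemGen}(2) gives, for $l\gg0$,
$$n(s+1)l-\ord_E(dx)\le\trdeg_k\kappa_{C'}\le\dim C'-1.$$
Therefore $\frac1r\ord_E(\omega)=\ord_E(dx)+\frac1r\ord_E(g_1/g_2)\ge1$, a contradiction.
\end{proof}

\begin{remark}
The strict inequalities in Theorems \ref{thmComp} and \ref{thmComp2} cannot be relaxed. Take $X=\Spec R[x]$, $D=\emptyset$, and let $E$ be the special fiber of $\Spec R[x/\pi]$. Then $\delta(E)=\ord_E(dx)=1$, and $\gamma_E$ is not the generic point of the irreducible space $\sL_\infty(X)$.
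\end{remark}

\subs{Dlt modifications and proof of Theorem \ref{thmMain}.} The next statement is a relative analog of the description of the essential skeleton in \cite{NX}.

\begin{prop}\label{propDelta}
If $\mu:(Y,\Delta)\to(X,D)$ is a dlt modification, then $\delta(E)=1+a(E,Y,\Delta)$ for every divisor $E$ over $X$.
\end{prop}

\begin{proof}
For an $r$-form $\omega$, the divisor $\Gamma_\omega=\frac1r\mathrm{div}_Y(\omega)+\Delta-Y_k$ is $\bQ$-Cartier and $\mu$-nef. By the definition of discrepancies,
\begin{equation}\label{eqWt}
\wt_E(\omega)=1+a(E,Y,\Delta)+\ord_E(\Gamma_\omega).
\end{equation}
Applied to the prime divisors of $Y$, this shows that $\Gamma_\omega$ is effective over $V$ if $\omega$ is admissible on $V$. The converse follows from (\ref{eqWt}) and the conditions on discrepancies in \ref{subNot}, since snc pairs are log canonical.

Let $V$ be an affine open set on which $E$ has a center. It remains to make $\ord_E(\Gamma_\omega)$ arbitrarily small with $\Gamma_\omega$ effective over $V$. By Chow's lemma there is a proper birational $Y'\to\mu^{-1}(V)$ with $Y'$ normal and projective over $V$. The pull-backs of the $\Gamma_\omega$ to $Y'$ form a full $\bQ$-linear equivalence class $\Gamma$, which is nef over $V$. Since $Y'\to V$ is birational, $\Gamma\sim_\bQ H+G$ with $H$ ample and $G$ effective. For rational $0<\epsilon<1$, the class $(1-\epsilon)\Gamma+\epsilon H$ is ample. So it has an effective member not containing the center of $E$. Adding $\epsilon G$ gives an effective member of $\Gamma$ of order $\epsilon\ord_E(G)$ along $E$.
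\end{proof}

Let $\mu:U\to X$ be birational with $U$ smooth over $R$, and let $H=\sum H_i$ be a relative snc divisor on $U$. Write $\theta$ for a local generator of $\Omega^n_{U/R}(H)$. Let $W$ be an irreducible component of $U_k\cap\bigcap_{i\in I}H_i$, and let $\al\in\bZ_{>0}^I$. Near a point of $W$ lying on no other $H_i$, choose coordinates $y$ with $H_i=\{y_i=0\}$ for $i\in I$. Set
$$U_\al=\Spec\cO_U[u_i^{\pm1}\mid i\in I]/(y_i-\pi^{\al_i}u_i).$$
This is smooth over $R$, with coordinates $u_i$ for $i\in I$ and the remaining $y_i$. Its special fiber is, locally on $U$, equal to $W\times\bG_m^I$. It defines an unramified divisor $E_{W,\al}$, whose valuation is the monomial valuation $v_{W,\al}$.

\begin{lemma}\label{lemMon}
Let $E$ be an unramified divisor with center on $U$. Then $\ord_E(\theta)\ge0$, with equality if and only if $E$ is some $E_{W,\al}$. In that case
$$\{E\}\cL^{1-\nu_E}=\{W\}\cL^{|I|-|\al|-v_{W,\al}(\Jac_\mu)}.$$
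\end{lemma}

\begin{proof}
Let $I$ index the $H_i$ containing the center of $E$, and let $\al_i=\ord_E(y_i)$. Then $E$ has a center on $U_\al$, and $\theta$ generates $\Omega^n_{U_\al/R}$. So $\ord_E(\theta)$ is the order of the Jacobian of $\cO_E$ over $U_\al$. It is zero exactly when $\cO_E$ is a local ring of $U_\al$. The formula follows from the chain rule, since $U_\al\to U$ has Jacobian $\pi^{|\al|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By Proposition \ref{propDelta}, every dlt divisor has a center on $Y^\circ$. Let $E$ be an unramified divisor with center on $Y^\circ$. This center lies on exactly one component of $Y_k$, which has multiplicity one. Near its generic point, $Y$ is therefore smooth over $R$, and the horizontal part $H$ of $\Delta$ is a relative snc divisor. There $\Gamma_\theta=0$, so $\delta(E)=\ord_E(\theta)$ by (\ref{eqWt}). By Lemma \ref{lemMon}, the unramified dlt divisors are exactly the $E_{W,\al}$, where $W$ is a stratum of some type $(j,I)$. They are pairwise distinct.

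The horizontal $E_i$ lie over $D$, so $v_{W,\al}(D)\ge|\al|$. Hence each $\sX_m$ has finitely many dlt components. Formula (\ref{eqGen}) now follows from Theorem \ref{thmComp} and Lemma \ref{lemMon}.

The value of $v_{W,\al}$ on a non-zero ideal is the minimum of finitely many affine functions of $\al$ with integer coefficients. So each inner sum in (\ref{eqGen}) is a finite sum of specialized lattice point generating series of rational polyhedra, and it is rational. If $\mu$ is monomial, then
$$v_{W,\al}(D)=N_j+\sum_{i\in I}\al_iN_i,\qquad |\al|+v_{W,\al}(\Jac_\mu)=\nu_j-1+\sum_{i\in I}\al_i\nu_i,$$
and summing geometric series gives (\ref{eqMon}).

Finally, let $X$ be smooth and $D$ a divisor. On the smooth locus of $Y$ both ideals are invertible, and $\mu^*D$ is supported on $\Delta$. Let $E\not\subset\Delta$ be a prime divisor of this locus. Admissible forms have no poles on $X_F\setminus D$, so $1=\delta(E)\ge1+\ord_E(\Jac_\mu)$. Thus the divisor of $\Jac_\mu$ is also supported on $\Delta$, and $\mu$ is monomial.
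\end{proof}

\begin{remark}
The local version \cite[Theorem 2.13]{BBNV} extends as well. Let $\Sigma\subset X_k$ be closed. If $E$ has center in $\Sigma$, then $\sC_E$ is also a component of the locus of arcs in $\sX_m$ centered in $\Sigma$. The series of these dlt components is the part of (\ref{eqGen}) with $\mu(W)\subset\Sigma$.
\end{remark}

\subs{Varieties over a field.}\label{subField} Let $X_0$ be a variety over the perfect field $k$, and let $D_0\ne X_0$ be a closed subscheme. Let $(X,D)$ be the base change to $R=k\llbracket\pi\rrbracket$.

\begin{corollary}
Let $(Y_0,\Delta_0)$ be a dlt modification of $(X_0,D_0)$, with $\Delta_0=\sum_{i\in S}E_i$. Then $Y=Y_0\otimes_kR$, with $\Delta=\Delta_0\otimes_kR+Y_k$, is a dlt modification of $(X,D)$. So (\ref{eqGen}) holds for the contact loci of $(X_0,D_0)$, and in the monomial case
$$Z^{\bir}_{X,D}(T)=\sum_{I\subset S}\{E_I\cap Y_0^\circ\}\prod_{i\in I}\frac{\cL}{\cL^{\nu_i}T^{-N_i}-1}.$$
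\end{corollary}

\begin{proof}
Only the conditions on discrepancies need to be checked. Let $G$ be a divisor over $Y$, and let $K_0=k(X_0)$. There is a field $K_0\subset K_1\subset K$, finitely generated over $k$, on which $\ord_G$ has residual transcendence degree at least $\trdeg_kK_1-1$ over $k$. If $\ord_G(\pi)>0$, take $K_0(\pi)$, which is dense in $K$. Otherwise choose $n-1$ elements of $\cO_G$ with residues algebraically independent over $F$, and take $K_0F_1$, with $F_1\subset F$ finitely generated and so large that $K_0F_1$ contains them.

It follows that the residual transcendence degree of $\ord_G$ on $K_0$ is at least $n-1$. So this restriction is either trivial or equal to $q\ord_{G_0}$, for some $q\geq1$ and some divisor $G_0$ over $Y_0$. In the first case $G$ has a center on $Y^\circ$, and there is nothing to prove. In the second, choose a birational $U_0\to Y_0$ with $U_0$ smooth, on which $G_0$ is a smooth divisor supporting the log pull-back of $\Delta_0$. Then $G$ has a center on $U=U_0\otimes_kR$. Since $(U,G_0\otimes_kR+U_k)$ is snc, hence log canonical,
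$$1+a(G,Y,\Delta)\ge q\,(1+a(G_0,Y_0,\Delta_0)).$$
Both conditions follow.
\end{proof}

In the setting of \cite{BBNV}, every component of $E_I$ meets $Y_0^\circ$ by \cite[Theorem 4.16]{Ko}. The arc $\gamma_{E_{W,\al}}$ is the generic arc centered on $W$ with contact orders $\al$. By \cite[Remark 2.15]{BBNV}, our dlt components for $m\ge1$ are thus the ones considered there, and we recover \cite[Theorem 1.4]{BBNV}.

\section{Poles}\label{secPoles}

In this section $F$ has characteristic zero. Fix $\mu:Y\to X_F$ as in (\ref{eqRes}). By Nagata compactification, $Y$ is the generic fiber of an $R$-variety $\bar Y$ that is proper over $X$. In place of a resolution of $\bar Y$ we use finitely many smooth models which together contain all arcs, as in the theory of weak N\'eron models \cite{BLR}.

A {\it chart} is a smooth $R$-variety $U$ with irreducible special fiber, together with a morphism $U\to\bar Y$, such that:
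\begin{enumerate}
\item $U_F\to Y$ is an open immersion, and the closures of the $E_i\cap U_F$ form a relative snc divisor $H$ on $U$;
\item $\cI_D\cO_U$ and the Jacobian ideal of $U\to X$ are invertible;
\item the arcs of $\bar Y$ that lift to $U$ form the preimage of a constructible subset of some $\sL_l(\bar Y)$.
\end{enumerate}

\begin{lemma}\label{lemChart}
There are finitely many charts such that every arc of $\bar Y$ lifts to one of them.
\end{lemma}

\begin{proof}
The space $\sL_\infty(\bar Y)$ is compact in the constructible topology. By (3) it suffices to find a chart for one arc $\gamma:A_0\to R_L$. Here $\Spec A_0$ is open in $\bar Y$ and maps to an affine open set $V\subset X$. Let $\zeta\in Y$ be the point defined by $\ker\gamma$, and set
$$O=\{h\in\cO_{Y,\zeta}\mid\gamma(h)\in R_L\}.$$
This is a local ring with $O[1/\pi]=\cO_{Y,\zeta}$. Its image $O'$ in the residue field of $\zeta$ is a discrete valuation ring with uniformizer $\pi$.

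Call a finitely generated $A_0$-subalgebra $A\subset O$ {\it basic} if $A[1/\pi]=A_0[1/(\pi h)]$ for some $h\in A_0$. Then $O$ is the filtered union of its basic subalgebras. They satisfy (3). Indeed, if $A$ contains $\pi^b/h$ and is generated by the $h_i/(\pi h)^e$ with $h_i\in A_0$, then an arc of $\Spec A_0$ lifts exactly when $\ord h\le b$ and $\ord h_i\ge e(1+\ord h)$ for all $i$.

Let $M$ be a finitely generated $O$-submodule of $\cO_{Y,\zeta}$ with $M[1/\pi]=\cO_{Y,\zeta}$. Among given generators of $M$, one of least order along $\gamma$ is a unit of $\cO_{Y,\zeta}$ and generates $M$. By (\ref{eqRes}), after a trivialization this applies to $\cI_DO$ and to the $O$-span of the forms $dx$ with $x\in\cO(V)^n$. So the corresponding $A$-modules are free of rank one for all large basic $A$. This gives (2) once $A$ is smooth.

Let $z_1,\ldots,z_s$ be regular parameters of $\cO_{Y,\zeta}$ that include equations of the $E_i$ through $\zeta$. Let $\fa$ be the kernel of $A\to O'$. Enlarge $A$ so that it contains the $z_j$, so that they generate $\fa[1/\pi]$, and so that each $E_i$ meeting $\Spec A[1/\pi]$ is defined there by one of them. We now use N\'eron desingularization \cite[Theorem 4.5]{Ar}, which applies since $k$ is perfect and $F$ has characteristic zero. It says that $A/\fa$ becomes smooth over $R$ after adjoining finitely many elements of $(A/\fa)[1/\pi]\cap O'$ and inverting an element that is a unit in $O'$. Lifts of these elements to $A[1/\pi]$ lie in $O$. So we may also assume that $A/\fa$ is smooth, of relative dimension $n-s$.

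Choose $e$ with $\pi^e\fa\subset(z_1,\ldots,z_s)A$. Set $y_j=z_j/\pi^{e+1}\in O$ and $A_1=A[y_1,\ldots,y_s]$. Then $\fa\subset\pi A_1$. Hence $\Spec A_1/\pi$ is a closed subscheme of $\Spec A/(\fa,\pi)\times\bA^s$, which is smooth of dimension $n$. As $\Spec A_1/\pi$ has pure dimension $n$, it is a union of connected components. So $A_1$ is smooth over $R$, and the $y_j$ are locally part of a system of coordinates. A small principal open neighborhood of the center of $\gamma$ in $\Spec A_1$ is the required chart.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRat}]
Let $U$ be a chart and $E$ an unramified divisor with center on $U$. Let $\omega$ be an $r$-form that is admissible near the center of $E$ on $X$. The divisor $H$ contains all horizontal prime divisors of $U$ lying over $D$. So $h_\omega=\omega/\theta^{\otimes r}$ has no pole at the center of $E$ on $U$, and
\begin{equation}\label{eqChart}
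\delta(E)=\ord_E(\theta)+\inf_\omega\tfrac1r\ord_E(h_\omega).
\end{equation}
By Lemma \ref{lemMon}, if $E$ is dlt then it is some $E_{W,\al}$. On $\cO_{U,W}$ we have, for $i\in I$,
$$\ord_{E_i}\le\mult_W\le v_{W,\al}\le(1+|\al|)\mult_W.$$
So if one $E_{W,\al}$ is dlt, then all $E_{W,\al}$ with the same $W$ are dlt. In that case the $E_i$ with $i\in I$ are dlt too, because $\wt_{E_i}(\omega)=\frac1r\ord_{E_i}(h_\omega)$. In particular they lie over $D$, that is, $N_i>0$. Also $E_I\ne\emptyset$, since the strata of $H$ are flat over $R$. By (2), (\ref{eqRes}) and Lemma \ref{lemMon}, the contribution of $E_{W,\al}$ to the zeta function is
\begin{equation}\label{eqTerm}
\{W\}\cL^{|I|-b-\sum\nu_i\al_i}\,T^{c+\sum N_i\al_i},
\end{equation}
where $b$ and $c$ are the orders of the Jacobian ideal and of $D$ along $U_k$.

Order the charts from Lemma \ref{lemChart}, and choose $l\geq1$ such that liftability to each of them depends only on an arc modulo $\pi^l$. Every unramified divisor $E$ over $X$ has a center on $\bar Y$. Assign $E$ to the first chart to which its generic arc lifts. Modulo $\pi^l$, the generic arc of $E_{W,\al}$ depends only on $W$ and the numbers $\min(\al_i,l)$. So the set of $\al$ for which $E_{W,\al}$ is assigned to $U$ is a finite disjoint union of sets of the form
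$$\{\al\mid \al_i\ge l\text{ for }i\in J,\ \al_i=\beta_i\text{ for }i\in I\setminus J\}.$$
The sum of (\ref{eqTerm}) over such a set has finitely many terms in each degree, and it has the form stated in the theorem.
\end{proof}

\begin{corollary}\label{corPoles}
Let $X=\bA^n_R$, and let $D$ be defined by a non-constant polynomial. Let $(\nu_i,N_i)$, $i\in S$, be the numerical data of any dlt modification of $(X_F,D_F)$ over $F$. Then
$$Z^{\bir}_{X,D}(T)\prod_{i\in S}(1-\cL^{-\nu_i}T^{N_i})$$
is a polynomial in $T$.
\end{corollary}

\begin{proof}
Let $(Y',\Delta')$ be the dlt modification. Its exceptional divisors lie in $\Delta'$ by the negativity lemma. By \cite{Sz} it has a log resolution $Y\to Y'$ that is an isomorphism over the snc locus, and $Y\to X_F$ is as in (\ref{eqRes}). The argument for (\ref{eqWt}), applied on the generic fiber, gives $\delta(E)\ge1+a(E,Y',\Delta')$ for horizontal $E$. So no exceptional divisor of $Y\to Y'$ is dlt. Now apply Theorem \ref{thmRat}.
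\end{proof}

\begin{remark}
Theorem \ref{thmRat} also holds for the series of all components provided by Theorem \ref{thmComp}. Indeed, $\ord_E(\theta)$ is an integer, so (\ref{eqChart}) shows that $\delta(E)<1$ forces $E=E_{W,\al}$. The function $\delta(E_{W,\al})$ is non-decreasing in each $\al_i$. By Dickson's lemma, the condition $\delta(E_{W,\al})<1$ depends only on the $\min(\al_i,l)$ if $l$ is large. Finally $\al_i\delta(E_i)\le\delta(E_{W,\al})$, so $\al_i$ can be unbounded only if $E_i$ is dlt. The rest of the proof is unchanged.
\end{remark}

\section{Examples}\label{secEx}

\subs{Hypersurfaces whose reduction is a cone.} Let $n\ge2$. Let $h\in R[x_0,\ldots,x_n]$ be a form of degree $d\geq1$ whose reduction defines a smooth hypersurface $H\subset\bP^n_k$, meeting $\{x_0=0\}$ transversally in $H_0$. Let $X=\bA^n_R$ and $D=\{h(\pi,x_1,\ldots,x_n)=0\}$. Blowing up the origin of $X_k$ gives an snc pair $(Y,\Delta)$. Its exceptional divisor $E\cong\bP^n_k$ is unramified, with $\nu_E=n+1$ and $\ord_E(D)=d$, and $K_{Y/R}+\Delta$ has degree $d-n$ on it. For $d\ge n$ this is a dlt modification, and
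$$Z^{\bir}_{X,D}(T)=\cL^n+T^d+\big(\{H_0\}\cL+\{H\}\cL^{-n}T^d\big)\frac{\cL}{\cL T^{-1}-1}.$$
For $d<n$ the identity of $X$ is a dlt modification, and the two terms containing $T^d$ disappear. The generic fiber $D_F$ is smooth in both cases, and the denominator is the one predicted by Corollary \ref{corPoles}.

\subs{A singular ambient space.}\label{exSing} Let $X_0=\{xy=z^3\}$ and $D_0=\{z=0\}$, over any perfect field. The minimal resolution with its toric boundary is a dlt modification. The dlt components of $\sX_m$ correspond to the pairs $(a,b)=(\ord x,\ord y)$ of non-negative integers with $a+b=3m$. With $\theta=\frac{dx}x\wedge\frac{dz}z$, the image of $\Omega^2_{X_0}$ in the rational forms is generated by $xz\theta$, $yz\theta$ and $3xy\theta$. Hence
$$Z^{\bir}_{X,D}(T)=\sum_{m\ge0}\ \sum_{a+b=3m}\cL^{2-m-\min(a,b)}T^m=\frac{\cL^2+(\cL+2)T+2\cL^{-2}T^2}{(1-\cL^{-1}T)(1-\cL^{-5}T^2)}.$$
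The boundary divisors of the minimal resolution have numerical data $(1,1)$ and $(2,1)$, whereas the factor $1-\cL^{-5}T^2$ does not cancel. So the product formula (\ref{eqMon}) can fail when $\mu$ is not monomial.

\subs{Abelian varieties.} Let $X$ be any proper $R$-variety whose generic fiber is an abelian variety, and let $D=\emptyset$. Let $\omega$ generate the invariant top forms on the N\'eron model $\mathcal N$ of $X_F$. By the N\'eron mapping property, every unramified divisor has a center on $\mathcal N$. So $\omega$ is regular on $X$ in the sense of \ref{subCount}. By Theorem \ref{thmComp2}, every component of $\mathcal N_k$ gives an irreducible component of $\sL_\infty(X)$, whether or not it appears as a divisor on $X$.

\end{document}
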